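\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{frontmatter}
\title{Exact avalanche distributions in complex spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the distribution of avalanches along the hysteresis loop of the
zero-temperature Ising antiferromagnet on large growing networks. The results are
rigorous, and they hold for every number $M$ of links per new node and every order of
spin updates. On scale-free networks with $N$ nodes and degree exponent $\gamma>2$, the
number of avalanches of size $s$ is asymptotically proportional to
$N^{1/\gamma}\Gamma(s-1/\gamma)/s!$, with an explicit amplitude. The cumulative form of
this law is valid for all $s\ll N$. The avalanche exponent is therefore
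$\alpha=1+1/\gamma$. For Barab\'asi--Albert networks $\alpha=4/3$ independently of $M$,
in place of the conjectured $3/2$ and of the $M$-dependent numerical values
$1.38$--$1.52$. For exponential networks $\alpha=1$, with explicit log-periodic
oscillations. The power laws are produced by non-adjacent hubs which flip at the same
field, and not by spreading cascades.
\end{abstract}
\end{frontmatter}

\section{\label{sec1}Introduction}

Power-law distributions of avalanches are often taken as a sign that a driven system is
critical. In magnets they are usually traced to quenched disorder. Antiferromagnets on
growing networks \cite{ba,dms} are a notable exception: all bonds are equal, and still a
slowly varying field reverses the magnetization in bursts of widely different sizes.

This effect was found by Tadi\'c, Malarz and Ku{\l}akowski \cite{tmk}. They conjectured
that the histogram of avalanche sizes on trees behaves as $N_s(s)\propto s^{-\alpha}$,
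with $\alpha=3/2$ in the scale-free case and $\alpha=1$ in the exponential case. Malarz
{\em et al.} \cite{makkt} measured $\alpha$ for networks with up to $M=25$ links per new
node. On exponential networks they obtained $\alpha\approx1$. On scale-free networks
their estimate grew from $1.38$ to $1.52$ with $M$, and they left open whether this is a
finite-size effect or a failure of universality. They also proposed self-organized
criticality as a possible mechanism. Later numerical studies dealt with minor loops
\cite{hf}, with connected avalanches defined by damage spreading \cite{tk}, and with
networks assembled from triangles \cite{tg}. We know of no derivation of the exponent
for either class of networks.

In this work we determine the whole distribution in the limit $N\to\infty$. For the
Barab\'asi--Albert network the result is
\begin{equation}\label{eq-ba}
N_s(s)\sim\frac23\,\bigl[2M(M+1)N\bigr]^{1/3}\,\frac{\Gamma(s-1/3)}{s!}
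\end{equation}
for each $s\ge1$. Thus $M$ enters only through the amplitude, and $\alpha=4/3$. This
disproves the conjectured value $3/2$ and settles the question of universality. We
extend Eq.~\eqref{eq-ba} to all degree exponents $\gamma>2$ and, in cumulative form, to
all sizes $s=o(N)$. For exponential networks we prove $\alpha=1$ and compute the
oscillations around this law.

The idea is to reduce the dynamics to counting hubs with a common threshold field. Such
counts resemble Karlin's occupancy scheme \cite{karlin}, where the factor
$\Gamma(s-1/\gamma)/s!$ is well known. Krapivsky and Redner \cite{kr} used a similar
picture for the number of distinct degrees in scale-free networks, assuming that the
degree counts are independent and Poissonian. Here the required Poisson statistics are
proved, for thresholds which depend also on the neighbors of a hub.

Section~\ref{sec2} defines the dynamics and reduces it to the count of thresholds.
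Section~\ref{sec3} establishes the properties of the networks that we need. The
avalanche distributions are stated and proved in Section~\ref{sec4}, and
Section~\ref{sec5} compares them with the published simulations.

\section{\label{sec2}Spin reversal on sparse graphs}

Consider a simple graph on the nodes $1,\dots,N$, in which every node has at most $M$
older neighbors, i.e.\ neighbors with smaller labels. Any set of $x$ nodes then spans at
most $Mx$ links. Node $v$ has degree $d_v$ and carries a spin $S_v=\pm1$. The energy is
\begin{equation}
E=\sum_{\langle uv\rangle}S_uS_v-H\sum_vS_v .
\end{equation}
We start from positive saturation and lower the field in unit steps. The ascending
branch is the mirror image of this one. In \emph{step} $n\in\mathbb{Z}$ the field passes
from $n+\frac12$ to $n-\frac12$; any other non-integer offset gives the same dynamics.
Spins opposite to their local field $H-\sum_{u\sim v}S_u$ are then flipped one at a time,
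until none is left. The order of the flips is arbitrary. The oldest-first sweeps of
Ref.~\cite{makkt} are one choice.

As in Refs.~\cite{tmk,makkt}, the avalanche size $s_n$ is the number of flips in step
$n$. Let $\Delta_n\le s_n$ be half the absolute change of $\sum_vS_v$ in that step. We put
\[
N_s(s)=\#\{n:s_n=s\},\qquad N_{\ge}(s)=\#\{n:s_n\ge s\}.
\]

A star with $k\ge2$ leaves shows what to expect. Its center flips down in step $k$. In
step $-1$ the leaves flip down and push the center up again. The center flips down for
good in step $-k$. A hub thus contributes to both tails of the branch. If it has a much
larger neighbor, that neighbor is opposite to the field in both tails, and the two
steps move to $\pm(k-2)$. This suggests defining
\begin{equation}
\theta_v=d_v-2\,\#\{u\sim v:d_u>d_v\},\qquad \Theta_h=\#\{v:\theta_v=h\}.
\end{equation}

Fix $K\ge1$ and $B\ge0$. Let $V_K=\{v:d_v\ge K\}$, and let $b_v$ be the number of
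neighbors of $v$ in $V_K$. Call $v\in V_K$ \emph{clean} if $b_v\le B$ and each of its
neighbors $u\in V_K$ satisfies $b_u\le B$ and $|d_u-d_v|>2B$. Let $\mathcal U$ be the
set of nodes of $V_K$ which are not clean, and put
$\Xi=\sum_{v\in\mathcal U}(2b_v+1)$.

\begin{lem}\label{lem-det}
For either sign and any order of updates,
\begin{align}
\sum_{h\ge K}|s_{\pm h}-\Theta_h|&\le(6M+2)\,\Xi,\label{eq-det}\\
\sum_{h\ge K}s_{\pm h}&\le\bigl[1+(6M+2)(4M+1)\bigr]\,|V_K|.\label{eq-tail}
\end{align}
The same bounds hold for $\Delta_{\pm h}$. For all but at most $\Xi$ values of $h\ge K$,
the avalanches in steps $h$ and $-h$ consist of one flip of each node with $\theta_v=h$,
and no two of these nodes are adjacent.
\end{lem}

\begin{pf}
Consider step $\pm h$ with $h\ge K$. The field keeps its sign, and $|H|$ moves between
$h-\frac12$ and $h+\frac12$. Call a spin \emph{opposed} if its sign differs from that of
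$H$. If $v$ has $a_v$ opposed neighbors, its local field favors the opposed state exactly
when $d_v-2a_v>|H|$. The step starts from a stable state. Hence nodes with $d_v<h$ are
never opposed during the step, and so $a_v\le b_v$ for all $v$. It follows that nodes with
$d_v>h+2b_v$ are opposed throughout. Only the \emph{active} nodes, those with
$h\le d_v\le h+2b_v$, can flip. Every node with $\theta_v=h$ is active.

Let $v$ be clean and active, and let $u\in V_K$ be its neighbor. Either
$d_u>d_v+2B\ge h+2b_u$, or $d_u<d_v-2B\le h$. Neighbors outside $V_K$ also have $d_u<h$.
So no neighbor of $v$ is active, and the opposed ones are those of larger degree.
Therefore $d_v-2a_v=\theta_v$ throughout the step. The spin flips once, from $+1$ to $-1$,
if $\theta_v=h$, and it does not flip otherwise.

Let $\mathcal A$ be the set of active nodes in $\mathcal U$, and let it span
$e\le M|\mathcal A|$ links. We bound its flips by the usual energy argument for threshold
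networks \cite{goles}. A node $v\in\mathcal A$ feels its $c_v$ neighbors in $\mathcal A$
and a constant half-integer field $f_v$. Truncating $f_v$ to
$[-c_v-\frac12,c_v+\frac12]$ does not change the sign of any local field. After the
truncation, the energy of $\mathcal A$ lies in an interval of length
$2e+\sum_v(2c_v+1)=6e+|\mathcal A|$, and each flip lowers it by at least $1$. So there
are at most $(6M+1)|\mathcal A|$ flips in $\mathcal A$.

Nodes of $\mathcal A$ contribute at most $|\mathcal A|$ to $\Theta_h$. Thus both
$s_{\pm h}$ and $\Delta_{\pm h}$ are within $(6M+2)|\mathcal A|$ of $\Theta_h$. A node is
active for at most $2b_v+1$ values of $h$, so $\sum_h|\mathcal A|\le\Xi$. This gives
Eq.~\eqref{eq-det} and the last assertion. Eq.~\eqref{eq-tail} follows from
$\sum_{h\ge K}\Theta_h\le|V_K|$ and $\sum_{v\in V_K}b_v\le2M|V_K|$. \qed
\end{pf}

\section{\label{sec3}Structure of networks}

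The network $G_t$ grows from the complete graph $G_{M+1}$. Node $t+1$ selects $M$
different nodes of $G_t$, one after another, and is linked to them. In the exponential
network (EXN) the selection is uniform. In the scale-free network (SFN) each selection is
made among the nodes not yet selected, with probability proportional to the weight
$w_v=d_v+a$, where $a>-M$. The Barab\'asi--Albert network used in Ref.~\cite{makkt} has
$a=0$.

We write $d_v(t)$ for the degree in $G_t$, and $d_v=d_v(N)$ when no time is specified.
The parameters $M$ and $a$ are fixed. Constants $C$ may depend on them, and on any other
parameter that has been fixed. The symbols $o_P$ and $O_P$ refer to convergence and
boundedness in probability, and $\Po(\lambda)$ is a Poisson variable with mean $\lambda$.

We begin with SFN. Put
\begin{equation}\label{eq-par}
\gamma=3+\frac aM,\qquad \nu=\frac1{\gamma-1}=\frac{M}{2M+a},\qquad
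c=(\gamma-1)\frac{\Gamma(M+a+\gamma-1)}{\Gamma(M+a)} .
\end{equation}
For $a=0$ we have $\gamma=3$ and $c=2M(M+1)$. The familiar degree distribution \cite{dms} is
\begin{equation}\label{eq-pk}
p_k=c\,\frac{\Gamma(k+a)}{\Gamma(k+a+\gamma)},\qquad k\ge M.
\end{equation}

We embed the growth in continuous time, following Ref.~\cite{ags}, and add a rejection
rule which keeps the selected nodes different. Each node has its own Poisson process of
unit intensity in the quadrant (age, height). It \emph{rings} at every point whose height
is at most its current weight. Let $\tau_t$ be the time at which $G_t$ is complete, with
$\tau_{M+1}=0$. After $\tau_t$, the first ring of a node selects it and raises its degree
by one. Its further rings are \emph{rejected} until $M$ nodes have been selected. That
moment is $\tau_{t+1}$, and node $t+1$ is then born with degree $M$. The resulting graphs
have the law of SFN.

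For $v\le T$, let $y_v^T(\sigma)$ be the degree that $v$ would have at time
$\tau_T+\sigma$ if none of its rings after $\tau_T$ were rejected. Then
$d_v(t)\le y_v^T(\tau_t-\tau_T)$, with equality up to the first rejection of $v$ after
$\tau_T$. Given the history up to $\tau_T$, the $y_v^T$ are independent birth processes
with rate $k+a$ in state $k$. The processes $Y_v=y_v^v$, $v>M$, are independent copies of
one such process $Y$ with $Y(0)=M$. For a birth process started at $k$,
\begin{equation}\label{eq-nb}
\Pb\bigl(y(\sigma)=j\bigr)=\frac{\Gamma(j+a)}{\Gamma(k+a)(j-k)!}\,
e^{-(k+a)\sigma}(1-e^{-\sigma})^{j-k}.
\end{equation}
Hence $\Ex\,y(\sigma)^p\le C_{k,p}\,e^{p\sigma}$ for $p\ge1$. As $\sigma\to\infty$,
\begin{equation}\label{eq-llt}
e^{\sigma}\,\Pb\bigl(y(\sigma)=j\bigr)=g_k(je^{-\sigma})+o(1),\qquad
g_k(x)=\frac{x^{k+a-1}e^{-x}}{\Gamma(k+a)},
\end{equation}
uniformly for $je^{-\sigma}$ in compact subsets of $(0,\infty)$.

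\begin{lem}\label{lem-clock}
The sequence $\tau_t-\nu\ln t$ converges almost surely to a finite limit.
\end{lem}

\begin{pf}
The total weight of $G_t$ is $W_t=(2M+a)t-M(M+1)$. Let $Q_t$ be the sum of the squared
weights, and let $\pi_v$ be the probability, given $G_t$, that node $t+1$ selects $v$.
Sampling without replacement favors light nodes (cf.\ Ref.~\cite{yu}), in the following
sense. Take $u\ne v$, and let $\zeta\le\zeta'$ be the $(M-1)$th and $M$th smallest of the
first ringing times of the remaining nodes. We set $\zeta=0$ if $M=1$, and
$\zeta'=\infty$ if there are only $M-1$ remaining nodes. Then
\[
\frac{\pi_v}{w_v}=\Ex\Bigl[\int_0^{\zeta}e^{-w_vx}\,dx+
\int_{\zeta}^{\zeta'}e^{-(w_u+w_v)x}\,dx\Bigr],
\]
so $w_u\le w_v$ implies $\pi_u/w_u\ge\pi_v/w_v$. Chebyshev's sum inequality for the
probabilities $w_v/W_t$ now gives $\sum_v\pi_vw_v\le MQ_t/W_t$. Therefore
\[
\Ex\,Q_{t+1}\le(1+2M/W_t)\,\Ex\,Q_t+C .
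\]
Since $2M/W_t=2\nu/t+O(t^{-2})$ and $\nu<1$, we get $\Ex\,Q_t=O(t^{2-\eta})$ for some
$\eta>0$. The expected total weight of the $M$ selected nodes is thus $O(t^{1-\eta})$.

Let $W_{t,j}$ be the weight still available before the $j$th selection. Then
\begin{equation}\label{eq-avail}
W_{t,j}\ge(t-M+1)(M+a)\ge t/C .
\end{equation}
We have $\tau_{t+1}-\tau_t=\sum_{j=1}^M\xi_{t,j}/W_{t,j}$, where the $\xi_{t,j}$ are
independent standard exponential variables, independent also of the selections. Replacing
$W_{t,j}$ by $W_t$ causes an error of mean $O(t^{-1-\eta})$, which is summable. The series
$\sum_{t,j}(\xi_{t,j}-1)/W_t$ converges almost surely, because the variances are summable.
Finally, $\sum_{t'<t}M/W_{t'}-\nu\ln t$ converges. \qed
\end{pf}

Let $\Omega_T$ be the event that $|\tau_t-\tau_{t'}-\nu\ln(t/t')|\le1$ for all
$t\ge t'\ge T$. By Lemma~\ref{lem-clock}, $\Pb(\Omega_T)\to1$ as $T\to\infty$.

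\begin{lem}\label{lem-deg}
For SFN the following statements hold.

{\rm(a)} Let $v\le T$ and $d_v(T)\le B$. Given the history up to $\tau_T$, the probability
that $\Omega_T$ occurs and $v$ is rejected between $\tau_T$ and $\tau_N$ is at most
$C_B\sum_{t=T}^N(t/T)^{2\nu}t^{-2}$.

{\rm(b)} The fraction of nodes of degree $k$ in $G_N$ tends to $p_k$ in probability, and
$\sum_kkp_k=2M$.

{\rm(c)} The number $J$ of nodes $v>T$ with $d_v(N)\ge K$ satisfies
$\Ex[J\ind_{\Omega_T}]\le CNK^{-\gamma}(N/T)^{\nu}$.
\end{lem}

\begin{pf}
(a) By Eq.~\eqref{eq-avail}, node $t+1$ selects $v$ with probability at most $Cw_v/t$.
After that, $v$ rings again before $\tau_{t+1}$ with probability at most $C(w_v+1)/t$. The
event $\{\tau_t-\tau_T\le\nu\ln(t/T)+1\}$ contains $\Omega_T$ and is determined at time
$\tau_t$. On this event $d_v(t)\le y_v^T(\nu\ln(t/T)+1)$, and the right side has second
moment at most $C_B(t/T)^{2\nu}$. Summing over $t$ gives the claim.

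(b) Fix $\varepsilon,\delta>0$ and consider the nodes $v\ge\varepsilon N$. By (a) with
$T=v$, all but $O_P(1)$ of them have $d_v(N)=Y_v(\tau_N-\tau_v)$. With probability tending
to one, $\tau_N-\tau_v$ is within $\delta$ of $\nu\ln(N/v)$ for all of them. The
probability that $Y_v$ jumps within $\delta$ of that time is at most
$C_\varepsilon\delta$. Apply the law of large numbers to the independent $Y_v$, and let
$\delta\to0$ and then $\varepsilon\to0$. The limit is
$\int_0^1\Pb(Y(-\nu\ln x)=k)\,dx$, a beta integral which equals $p_k$ by
Eq.~\eqref{eq-nb}. Also $\sum_k(k+a)p_k=(M+a)\int_0^1x^{-\nu}dx=2M+a$.

(c) On $\Omega_T$ we have $d_v(N)\le Y_v(\nu\ln(N/v)+1)$ for $v>T$. Markov's inequality
for the moment of order $\gamma$ gives the bound
$CK^{-\gamma}\sum_{v>T}(N/v)^{\gamma\nu}$, and $\gamma\nu=1+\nu$. \qed
\end{pf}

From now on, in the scale-free case, $K=K(N)$ satisfies
\begin{equation}\label{eq-K}
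K\to\infty,\qquad K=O(N^{1/\gamma}),\qquad\text{and we put}\quad Z=NK^{1-\gamma}.
\end{equation}
Part (c) with $T=\lfloor Z\rfloor$, together with $|V_K|\le T+J$, shows that
\begin{equation}\label{eq-VK}
\limsup_{N\to\infty}\Pb(|V_K|>xZ)\le C/x ,
\end{equation}
where $C$ depends only on $M$ and $a$.

The next lemma allows us to treat the degrees of the hubs as independent. Fix $L\ge1$ and
$B\ge M$, and define
\begin{equation}\label{eq-T}
T=\lfloor L^{\gamma-1}Z\rfloor,\qquad m=(N/T)^{\nu}\sim K/L,\qquad
R=\{v\le T:d_v(T)\le B\}.
\end{equation}
Write $\mathbf d=(d_v(N))_{v\in R}$ and $\mathbf y(\sigma)=(y_v^T(\sigma))_{v\in R}$.

\begin{lem}\label{lem-dec}
Let $\Phi$ be a function of $(x_v)_{v\in R}$, possibly depending on $G_T$ and $N$, which
changes by at most a fixed constant when one coordinate is changed. Put
$\bar\Phi(\sigma)=\Ex[\Phi(\mathbf y(\sigma))\mid G_T]$. There are numbers
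$\delta_N\to0$ and a random $\sigma_N$ in $I_N=[\ln m-\delta_N,\ln m+\delta_N]$ such that
\[
\Phi(\mathbf d)=\bar\Phi(\sigma_N)+o_P(T).
\]
\end{lem}

\begin{pf}
By Eq.~\eqref{eq-K}, $T\ge N^{1/\gamma}/C$ and $m\le CN^{1/\gamma}$. The bound in
Lemma~\ref{lem-deg}(a) is at most $C_B(1/T+m^2/N)\ln N$, as one sees by treating
$\nu\le\frac12$ and $\nu>\frac12$ separately. It tends to zero because $\gamma>2$. So
$\mathbf d$ and $\mathbf y(\tau_N-\tau_T)$ differ in $o_P(T)$ coordinates.

By Lemma~\ref{lem-clock} we can choose $\delta_N\to0$ so that $\tau_N-\tau_T\in I_N$ with
probability tending to one. Divide $I_N$ into $O(N)$ cells of length at most $1/N$, and
fix $\varepsilon>0$. We use McDiarmid's inequality \cite{mcd}: a function of at most $T$
independent variables, each of which can change it by at most $C$, deviates from its mean
by more than $\varepsilon T$ with probability at most $2e^{-2\varepsilon^2T/C^2}$.
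Given $G_T$, apply it to $\Phi(\mathbf y(\sigma))$ at the left end of a cell. Apply it
also to the number of coordinates which jump in that cell, whose mean is
$O(Tm/N)=o(T)$. Since $T$ grows at least as a power of $N$, the estimates hold
simultaneously for all cells with probability tending to one. Take for $\sigma_N$ the
left end of the cell which contains $\tau_N-\tau_T$, or $\ln m$ if there is none. \qed
\end{pf}

We turn to EXN. Let $D_h$ be the number of nodes of degree $h$ in $G_N$, and let $e_h$ be
the number of links inside $V_h$. Put
\begin{equation}\label{eq-rho}
\rho=1+\frac1M,\qquad \mu_h=\frac{N\rho^{M-h}}{M+1},
\end{equation}
and fix $\kappa$ with $1/\ln\rho<\kappa<M+1$. The Poisson behavior expressed by part (a)
below is due to Addario-Berry and Eslava \cite{abe} for $M=1$ and to Engel and Lodewijks
\cite{el} for general $M$. We include a short proof of the form that we need.

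\begin{lem}\label{lem-exn}
For EXN the following statements hold.

{\rm(a)} For each $r$ there is $\eta>0$ such that, uniformly for $M\le h\le\kappa\ln N$,
\[
\Ex[D_h(D_h-1)\cdots(D_h-r+1)]=\bigl(1+O(N^{-\eta})\bigr)\mu_h^r .
\]

{\rm(b)} $\Ex\,D_h\le CN\rho^{-h}\ln N$ for all $h$.

{\rm(c)} There is $\rho_1>\rho$ with $\Ex\,e_h\le CN\rho_1^{-h}$ for all $h$. For fixed
$h$, the variance of $e_h$ is $O(N)$.
\end{lem}

\begin{pf}
Mark different nodes $v_1,\dots,v_r$, with smallest label $v_*$. Let $X$ be the total
number of times they are selected, i.e.\ the sum of their degrees minus $rM$. Different
growth steps are independent. Node $t+1$ selects a given node of $G_t$ with probability
$M/t$, and two given nodes with probability $O(t^{-2})$. So for fixed $z>1$,
\begin{equation}\label{eq-gf}
\Ex\,z^X=e^{O(1/v_*)}\prod_{i=1}^r(N/v_i)^{M(z-1)} .
\end{equation}
With $r=1$ and $z=\rho$, Markov's inequality and summation over $v_1$ give (b).

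For (a), put $k=h-M$, and let $\tilde\Pb$ be the law reweighted by
$\rho^X/\Ex\rho^X$. Then
\begin{equation}\label{eq-tilt}
\Pb(\text{all }d_{v_i}=h)=e^{O(1/v_*)}\,\frac{(N\rho^{-k})^r}{v_1\cdots v_r}\,
\tilde\Pb(\text{all }d_{v_i}=h).
\end{equation}
Under $\tilde\Pb$ the growth steps remain independent. A marked node is now selected with
probability $(M+1)/t+O(t^{-2})$, and two of them with probability $O(t^{-2})$. In each
step the selections of the marked nodes present are therefore within total variation
distance $O(t^{-2})$ of independent $\Po((M+1)\ln(1+1/t))$ variables. Hence
\[
\tilde\Pb(\text{all }d_{v_i}=h)=
\prod_i\Pb\bigl(\Po((M+1)\ln(N/v_i))=k\bigr)+O(1/v_*).
\]
Choose $\eta_0>0$ with $(M+1)(1-\eta_0)>\kappa$, and sum Eq.~\eqref{eq-tilt} over all
tuples. If $v_*<N^{\eta_0}$, the number of selections of $v_*$ has $\tilde\Pb$-mean at
least $(M+1)(1-\eta_0)\ln N-C$. Chernoff's bound then makes the last factor in
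Eq.~\eqref{eq-tilt} smaller than a negative power of $N$. Since
$\sum_v1/v=O(\ln N)$, these tuples contribute $O(N^{-\eta})\mu_h^r$. For the other tuples,
the terms $O(1/v_*)$ and the requirement that the nodes be different cause errors of the
same form. What remains is $(N\rho^{-k})^r$ times the $r$th power of
\begin{align*}
&\sum_{N^{\eta_0}\le v\le N}\frac1v\,\Pb\bigl(\Po((M+1)\ln(N/v))=k\bigr)\\
&\qquad=\frac1{M+1}\int_0^{(M+1)(1-\eta_0)\ln N}\frac{x^ke^{-x}}{k!}\,dx+O(N^{-\eta_0}).
\end{align*}
As $k\le\kappa\ln N$, the integral is $1+O(N^{-\eta})$. This proves (a).

For (c), choose $z$ with $\sqrt\rho<z<1+1/(2M)$, so that $x=M(z-1)<\frac12$. Nodes $u<v$
are linked with probability at most $C/v$, and this event is independent of the other
growth steps. Markov's inequality and Eq.~\eqref{eq-gf} give
\[
\Ex\,e_h\le Cz^{-2h}\sum_{u<v\le N}\frac1v\Bigl(\frac{N^2}{uv}\Bigr)^{x}\le CNz^{-2h},
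\]
and we take $\rho_1=z^2$. Changing the selections of one node moves at most $M$ links and
alters at most $2M$ degrees by one. A node which enters or leaves $V_h$ in this way has
degree at most $h$. So $e_h$ changes by $O(h)$, and the Efron--Stein inequality bounds its
variance by $O(h^2N)$. \qed
\end{pf}

\section{\label{sec4}Hysteresis loops and avalanche distributions}

Both theorems below concern one branch of the loop and allow any order of updates. The
formulas for the distributions remain true when $s_n$ is replaced by $\Delta_n$, because
the proofs use the dynamics only through Lemma~\ref{lem-det}.

\begin{thm}\label{thm-sfn}
Consider SFN with $M\ge1$ and $a>-M$, and let $\gamma$ and $c$ be given by
Eq.~\eqref{eq-par}. For every sequence of positive integers $s=s(N)=o(N)$,
\begin{equation}\label{eq-main}
N_{\ge}(s)=\bigl(2+o_P(1)\bigr)\,(cN)^{1/\gamma}\,
\frac{\Gamma(s-1/\gamma)}{\Gamma(s)} .
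\end{equation}
In particular, for each fixed $s\ge1$,
\begin{equation}\label{eq-hist}
N_s(s)=\bigl(2+o_P(1)\bigr)\,(cN)^{1/\gamma}\,\frac{\Gamma(s-1/\gamma)}{\gamma\,s!}.
\end{equation}
All but a fraction $o_P(1)$ of the nonempty avalanches consist of single flips of
pairwise non-adjacent spins.
\end{thm}

For large $s$, the right side of Eq.~\eqref{eq-main} behaves as $2(cN/s)^{1/\gamma}$, so
$\alpha=1+1/\gamma$. After normalization, Eq.~\eqref{eq-hist} is the Sibuya distribution
with parameter $1/\gamma$.

\begin{thm}\label{thm-exn}
Consider EXN with $M\ge1$, and let $\rho=1+1/M$. For every sequence of integers
$1\le s=s(N)\le N$,
\begin{equation}\label{eq-exn1}
N_{\ge}(s)=\frac{2\ln(N/s)}{\ln\rho}+O_P(1).
\end{equation}
There is also a constant $h_0=h_0(M)$ such that, for each fixed $s\ge1$, the number
$N_s^{\circ}(s)$ of steps $n$ with $|n|\ge h_0$ and $s_n=s$ satisfies
\begin{equation}\label{eq-exn2}
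\Ex\,N_s^{\circ}(s)=\frac{2}{s\ln\rho}\sum_{j\in\mathbb Z}
\frac{\Gamma(s-i\omega_j)}{\Gamma(s)}\Bigl(\frac{N}{M+1}\Bigr)^{i\omega_j}+o(1),
\qquad\omega_j=\frac{2\pi j}{\ln\rho}.
\end{equation}
\end{thm}

The term $j=0$ is the power law $2/(s\ln\rho)$. The other terms oscillate in $\ln N$.

The main step towards Theorem~\ref{thm-sfn} is to show that, after summation over the
field, the avalanches in the tails of the loop behave as Poisson variables with means
$\lambda_h=cNh^{-\gamma}$.

\begin{prop}\label{prop}
Let $K$ satisfy Eq.~\eqref{eq-K} and fix $A>1$. Let $f_h$ be non-random functions,
possibly depending on $N$, with $|f_h(x+1)-f_h(x)|\le1$ for all integers $x\ge0$. Then for
SFN, and for either sign,
\begin{equation}\label{eq-prop}
\sum_{K\le h\le AK}\bigl[f_h(s_{\pm h})-\Ex f_h(\Po(\lambda_h))\bigr]=o_P(Z).
\end{equation}
\end{prop}

\begin{pf}
We use $T$, $m$ and $R$ from Eq.~\eqref{eq-T}. Call a quantity $Q\ge0$ \emph{small} if,
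for every $\varepsilon>0$,
\[
\lim_{L\to\infty}\limsup_{B\to\infty}\limsup_{N\to\infty}\Pb(Q>\varepsilon Z)=0 .
\]
A quantity which is $o_P(T)$ for fixed $L$ and $B$ is small. A small quantity which does
not depend on $L$ and $B$ is $o_P(Z)$.

\emph{Exceptional hubs.} The number $J$ of nodes $v>T$ in $V_K$ is small, since
$\Ex[J\ind_{\Omega_T}]\le CZ/L$ by Lemma~\ref{lem-deg}(c). The sum
$X=\sum_{v\le T}d_v(T)\ind\{d_v(T)>B\}$ is small too. Indeed, the mean degree of $G_T$
tends to $2M$, so $X/T\to\sum_{k>B}kp_k$ in probability by Lemma~\ref{lem-deg}(b). Let
$\mathcal D$ be the set of nodes of $V_K$ which lie outside $R$ or have a neighbor in
$V_K\setminus R$. Then $|\mathcal D|\le(M+1)J+2X$, which is small.

At most $MJ$ links inside $V_K$ are not links of $G_T$. So every $\mathcal E\subset V_K$
satisfies $\sum_{v\in\mathcal E}b_v\le B|\mathcal E|+X+2MJ$. For random sets
$\mathcal E\subset V_K$ which do not depend on $L$ and $B$, we conclude that
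\begin{equation}\label{eq-ui}
|\mathcal E|=o_P(Z)\quad\text{implies}\quad\sum_{v\in\mathcal E}b_v=o_P(Z).
\end{equation}

\emph{Most hubs are clean.} Fix $B'$. Call $v\in V_K$ \emph{tied} if it has a neighbor
$u\in V_K$ with $|d_u-d_v|\le2B'$. The number of tied nodes is at most
$|\mathcal D|+\Phi(\mathbf d)$, where
\[
\Phi(\mathbf x)=\#\{v\in R:|x_u-x_v|\le2B'\text{ for some neighbor }u\in R\}.
\]
One coordinate changes $\Phi$ by at most $B+1$. By Eq.~\eqref{eq-llt}, for
$\sigma\in I_N$ the independent variables $y_v^T(\sigma)/m$ have continuous limit laws.
Hence $\bar\Phi(\sigma)=o(T)$ uniformly on $I_N$. Lemma~\ref{lem-dec} shows that the
number of tied nodes is $o_P(Z)$ for each fixed $B'$. The same is then true for some
sequence $B'=B'_N\to\infty$.

For this sequence, at most $2M|V_K|/B'_N$ nodes of $V_K$ have $b_v>B'_N$. This number is
$o_P(Z)$ by Eq.~\eqref{eq-VK}, and these nodes have $o_P(Z)$ neighbors in $V_K$ by
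Eq.~\eqref{eq-ui}. Apply Lemma~\ref{lem-det} with $B'_N$ in place of $B$. We have shown
that $|\mathcal U|=o_P(Z)$, and Eq.~\eqref{eq-ui} now gives
\begin{equation}\label{eq-Xi}
\Xi=o_P(Z).
\end{equation}
So we may replace $s_{\pm h}$ by $\Theta_h$ in Eq.~\eqref{eq-prop}.

\emph{Passing to independent degrees.} For $v\in R$ define
\[
\theta'_v(\mathbf x)=x_v-2\,\#\{u\in R:u\sim v,\ x_u>x_v\},
\]
and let $\Theta'_h(\mathbf x)$ count the nodes with $\theta'_v(\mathbf x)=h$. Nodes of
$V_K\setminus\mathcal D$ have $\theta_v=\theta'_v(\mathbf d)$, and nodes outside $V_K$
have thresholds below $K$. Hence
$\sum_{h\ge K}|\Theta_h-\Theta'_h(\mathbf d)|\le2|\mathcal D|$, which is small. Now let
\[
\Phi(\mathbf x)=\sum_{K\le h\le AK}f_h\bigl(\Theta'_h(\mathbf x)\bigr).
\]
One coordinate changes this function by at most $2(B+1)$. By Lemma~\ref{lem-dec}, it
remains to show that
\begin{equation}\label{eq-goal}
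\sup_{\sigma\in I_N}\Bigl|\bar\Phi(\sigma)-\sum_{K\le h\le AK}\Ex f_h(\Po(\lambda_h))\Bigr|
\quad\text{is small.}
\end{equation}

\emph{Poisson approximation.} We condition on $G_T$, keep $L$ and $B$ fixed, and write
$y_v=y_v^T(\sigma)$. All estimates are uniform in $\sigma\in I_N$ and $K\le h\le AK$. Note
that $e^\sigma\sim m$ and that $h/m\in[L/2,2AL]$ for large $N$. Let $\chi_v$ be the
indicator of $\theta'_v(\mathbf y)=h$. If $d_v(T)=k$, then
\[
\Ex\chi_v=\sum_{i=0}^B\Pb(y_v=h+2i)\,
\Pb(\text{exactly $i$ neighbors $u\in R$ have }y_u>h+2i).
\]
By Eq.~\eqref{eq-llt}, the first factor is $(g_k(h/m)+o(1))/m$ for each $i$. The second
factor changes by $O(1/m)$ if $h+2i$ is replaced by $h$, and after this replacement the
second factors add up to one. Thus $\Ex\chi_v=(g_k(h/m)+o(1))/m$: the interaction between
hubs drops out of the mean.

Sum over $v$, using Lemma~\ref{lem-deg}(b), Eq.~\eqref{eq-pk} and $Tm^{\gamma-1}=N$. The
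mean of $\Theta'_h=\sum_v\chi_v$ is
\begin{equation}\label{eq-mean}
\lambda'_h=\lambda_hF_B(h/m)+o_P(T/m),\qquad
F_B(x)=e^{-x}\sum_{k=M}^{B}\frac{x^{k+a+\gamma-1}}{\Gamma(k+a+\gamma)} .
\end{equation}
As $B\to\infty$, $F_B$ increases, uniformly on compact sets, to the distribution function
$F$ of a gamma variable with shape $M+a+\gamma-1$. This is the standard series for the
incomplete gamma function.

Let $\mathcal N_v$ be the set of nodes within distance $2$ of $v$ in the graph induced on
$R$. It has at most $B^2+1$ elements, and $\chi_v$ is independent of the family
$(\chi_u)_{u\notin\mathcal N_v}$. By the Chen--Stein bound \cite[Theorem 1]{agg}, the total
variation distance between $\Theta'_h$ and $\Po(\lambda'_h)$ is at most
\[
\sum_v\sum_{u\in\mathcal N_v}\Ex\chi_u\,\Ex\chi_v+
\sum_v\sum_{u\in\mathcal N_v\setminus\{v\}}\Ex[\chi_u\chi_v].
\]
Since $\chi_v=1$ forces $h\le y_v\le h+2B$, and the $y_v$ are independent, both sums are
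$O(T/m^2)$. It also follows that $\Theta'_h$ has variance $O(T/m)$. Couple $\Theta'_h$
and $\Po(\lambda'_h)$ so that they differ with probability $O(T/m^2)$. They have equal
means, so the Cauchy--Schwarz inequality gives
\[
\Ex|\Theta'_h-\Po(\lambda'_h)|\le C\,(T/m^2)^{1/2}(T/m)^{1/2}=o(T/m).
\]
Moreover, $|\Ex f_h(\Po(\lambda'_h))-\Ex f_h(\Po(\lambda_h))|\le|\lambda'_h-\lambda_h|$.
There are $O(m)$ values of $h$, and $\sum_{h\ge K}\lambda_h\le CZ$ with $C$ independent of
$L$ and $B$. So the supremum in Eq.~\eqref{eq-goal} is at most
\[
CZ\sup_{L/2\le x\le2AL}\bigl(1-F_B(x)\bigr)+o_P(T).
\]
The last supremum tends to $1-F(L/2)$ as $B\to\infty$, and this tends to zero as
$L\to\infty$. \qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{thm-sfn}.}
By passing to subsequences we may assume that $s$ is constant or tends to infinity. Put
$K_s=(cN/s)^{1/\gamma}$, so that $\lambda_h=s(h/K_s)^{-\gamma}$. Fix
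$0<\varepsilon<\frac12$, and take $K=\varepsilon K_s$ and $A=\varepsilon^{-2}$. Then
Eq.~\eqref{eq-K} holds, and $Z$ is a constant multiple of $sK_s$.

There are at most $2\varepsilon K_s+1$ steps with $|n|<K$. By Eq.~\eqref{eq-tail}, at most
$C|V_{AK}|/s$ steps with $|n|>AK$ have $s_n\ge s$. By Eq.~\eqref{eq-VK}, this is below
$\varepsilon^{(\gamma-1)/2}K_s$ with probability at least
$1-C\varepsilon^{(\gamma-1)/2}-o(1)$, where $C$ does not depend on $\varepsilon$. Both
ranges are therefore negligible compared with $K_s$ as $\varepsilon\to0$. It remains to
count the steps with $K\le|n|\le AK$.

Suppose that $s$ is constant. Apply Proposition~\ref{prop} with $f_h(x)=\ind\{x\ge s\}$.
For each sign, the count divided by $K_s$ tends in probability to
$\int_\varepsilon^{1/\varepsilon}\Pb(\Po(sx^{-\gamma})\ge s)\,dx$. If $\Lambda$ is a gamma
variable with shape $s$, then $\Pb(\Po(\lambda)\ge s)=\Pb(\Lambda\le\lambda)$. As
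$\varepsilon\to0$, the integral therefore tends to
\[
\Ex\,(s/\Lambda)^{1/\gamma}=s^{1/\gamma}\,\frac{\Gamma(s-1/\gamma)}{\Gamma(s)} .
\]
Adding the two signs gives Eq.~\eqref{eq-main}, and taking differences gives
Eq.~\eqref{eq-hist}.

Suppose that $s\to\infty$. Apply Proposition~\ref{prop} with $f_h(x)=|x-\lambda_h|$. Since
$\Ex f_h(\Po(\lambda_h))\le\sqrt{\lambda_h}=O(\sqrt s)$, we obtain
\[
\sum_{K\le h\le AK}|s_{\pm h}-\lambda_h|=o_P(sK_s).
\]
If $|h/K_s-1|>\varepsilon$, then $|\lambda_h-s|\ge s/C_\varepsilon$. For all but
$o_P(K_s)$ such values of $h$, it follows that $s_{\pm h}\ge s$ holds exactly when
$h<K_s$. Letting $\varepsilon\to0$ gives $N_{\ge}(s)=(2+o_P(1))K_s$. This is
Eq.~\eqref{eq-main}, because $\Gamma(s-1/\gamma)/\Gamma(s)\sim s^{-1/\gamma}$.

Finally take $s=1$. By Lemma~\ref{lem-det} and Eq.~\eqref{eq-Xi}, at most
$2\varepsilon K_1+o_P(K_1)$ avalanches fail to consist of single flips of non-adjacent
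spins. Here $\varepsilon$ is arbitrary, and the number of nonempty avalanches is of order
$K_1$. \qed
\end{pf*}

\begin{pf*}{Proof of Theorem~\ref{thm-exn}.}
Apply Lemma~\ref{lem-det} with $K=h$ and $B=0$. The clean nodes are those with no neighbor
in $V_h$, and they have $\theta_v=d_v$. Also $|\mathcal U|\le2e_h$ and $\Xi\le6e_h$.
Hence, for a constant $C_1=C_1(M)$ and all $h\ge1$,
\begin{equation}\label{eq-sD}
|s_{\pm h}-D_h|\le C_1e_h .
\end{equation}
By Lemma~\ref{lem-exn}(c), there is $h_0\ge M$ such that $C_1\Ex\,e_h\le\mu_h/8$ for all
$h\ge h_0$. For each fixed $h\ge h_0$, Chebyshev's inequality gives
$\Pb(C_1e_h\ge\mu_h/4)\to0$. This probability is also at most $C(\rho/\rho_1)^h$, by
Markov's inequality. Dominated convergence yields
\begin{equation}\label{eq-eh}
\sum_{h\ge h_0}\Pb(C_1e_h\ge\mu_h/4)=o(1).
\end{equation}

Put $h_*=\ln(N/s)/\ln\rho$, and let $\ell$ be a large constant. For
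$h_0\le h<h_*-\ell$ we have $\mu_h\ge4s$. So $s_{\pm h}\le s$ requires $D_h<\mu_h/2$ or
$C_1e_h\ge\mu_h/4$. By Lemma~\ref{lem-exn}(a) and Chebyshev's inequality, the first event
has probability at most $C/\mu_h+CN^{-\eta}$. Together with Eq.~\eqref{eq-eh}, this gives
\begin{equation}\label{eq-low}
\sum_{h_0\le h<h_*-\ell}\Pb(s_{\pm h}\le s)\le C\rho^{-\ell}+o(1).
\end{equation}
For larger fields we use Eq.~\eqref{eq-sD}. We bound $\Ex\,e_h$ by
Lemma~\ref{lem-exn}(c), and $\Ex\,D_h$ by part (a) if $h\le\kappa\ln N$ and by part (b)
otherwise. Since $\kappa\ln\rho>1$,
\begin{equation}\label{eq-high}
\sum_{h>h_*+\ell}\Pb(s_{\pm h}\ge s)\le\frac1s\sum_{h>h_*+\ell}\Ex\,s_{\pm h}
\le C\rho^{-\ell}+o(1).
\end{equation}
In both bounds $C$ is independent of $\ell$ and $s$. They prove Eq.~\eqref{eq-exn1}.

Now let $s$ be fixed and $|h-h_*|\le\ell$. Then $\mu_h$ is bounded, and
$\Pb(e_h>0)\to0$ because $\rho_1>\rho$. Lemma~\ref{lem-exn}(a) and the method of moments
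give $\Pb(s_{\pm h}=s)=\Pb(\Po(\mu_h)=s)+o(1)$. Combine this with Eqs.~\eqref{eq-low} and
\eqref{eq-high}, and let $\ell\to\infty$:
\[
\Ex\,N_s^{\circ}(s)=2\sum_{h\in\mathbb Z}\psi(\ln\mu_h)+o(1),\qquad
\psi(x)=\frac{\exp(sx-e^x)}{s!}.
\]
The points $\ln\mu_h$ form the lattice $\ln(N/(M+1))+\mathbb Z\ln\rho$. The function
$\psi$ is smooth and decays rapidly, and
$\int\psi(x)e^{-i\omega x}dx=\Gamma(s-i\omega)/s!$. The Poisson summation formula gives
Eq.~\eqref{eq-exn2}. \qed
\end{pf*}

\section{\label{sec5}Discussion and conclusions}

Table~\ref{tab} sets the exact exponents beside the earlier estimates. The exponent
$\beta$ of the magnetization jumps, which was fitted separately in Ref.~\cite{makkt}, is
equal to $\alpha$.

\begin{table}
\caption{\label{tab}Avalanche exponents for Barab\'asi--Albert and exponential networks.
The measured values are quoted from Ref.~\cite{makkt}. The exact values hold for
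every $M$.}
\begin{center}
\begin{tabular}{r cccc}
\hline\hline
 & \multicolumn{2}{c}{scale-free} & \multicolumn{2}{c}{exponential}\\
$M$ & 1 & 2 & 1 & 2\\
\hline
$\alpha$, conjectured \cite{tmk} & 3/2 & -- & 1 & --\\
$\alpha$, measured & 1.38 & 1.39 & 0.97 & 1.00\\
$\beta$, measured & 1.56 & 1.48 & 0.92 & 0.93\\
\hline
$\alpha=\beta$, exact & 4/3 & 4/3 & 1 & 1\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

All measured values for SFN exceed $4/3$, and Eq.~\eqref{eq-ba} shows why this is to be
expected. In the limit $N\to\infty$ the fractions of avalanches of sizes $1$, $2$ and $3$
are $1/3$, $1/9$ and $5/81$, and in general $N_s(s+1)/N_s(s)\to(s-\frac13)/(s+1)$. The
slope of the log-log plot is $\log_23\approx1.58$ between $s=1$ and $s=2$, and about
$1.46$ between $s=1$ and $s=10$. It approaches $4/3$ only for larger $s$. A fit over the
first decade therefore overestimates $\alpha$ even for an infinite network. The limiting
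shape does not depend on $M$, so a drift with $M$ in a fixed range of $s$ must vanish as
$N$ grows. We have not computed the rate at which it vanishes.

For EXN, the relative amplitude of the $j$th oscillating term in Eq.~\eqref{eq-exn2} is
\[
\frac{|\Gamma(s-i\omega_j)|}{\Gamma(s)}=\prod_{k\ge s}\bigl(1+\omega_j^2/k^2\bigr)^{-1/2}.
\]
It increases with $s$. It decreases with $M$, because $\omega_1=2\pi/\ln(1+1/M)$ grows.
Both trends agree with the histograms of Refs.~\cite{tmk,makkt}, where oscillations build
up at larger sizes and fade at larger $M$.

The proofs also identify the mechanism. A typical avalanche is a set of non-adjacent hubs
which share a threshold. Each of them becomes unstable as soon as the field is changed,
none triggers another, and one sweep flips them all. About $cNh^{-\gamma}$ hubs have
threshold $h$, so the size exceeds $s$ in about $(cN/s)^{1/\gamma}$ steps of each tail.
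The power law is thus an image of the degree distribution under a field which moves in
integer steps, and no critical propagation is involved.

Nor does the presence of a jump of order $N$ indicate criticality. Every spin flips at
least once along the branch, and $|V_K|\le2MN/K$. By Eq.~\eqref{eq-tail}, there is a
constant $K=K(M)$ such that the steps with $|n|\ge K$ contain at most $N/2$ flips. One of
the remaining steps then contains at least $N/(4K)$ flips. This is true for every graph
of the kind considered in Section~\ref{sec2}. The exact sizes of these few central
avalanches, including the one at $H=-M$, may depend on the order of updates and are not
determined here.

In conclusion, the avalanche exponent of the antiferromagnet on growing networks is
$1+1/\gamma$ in the scale-free case and $1$ in the exponential case. It depends on the
network only through the tail of the degree distribution, and it is unaffected by
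frustration and by the order of updates.

\end{document}
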